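\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dom}{\operatorname{D}}
\DeclarePairedDelimiter{\nrm}\lVert\rVert

\title[Singular-degenerate porous medium type equations]{Singular-degenerate porous medium type equations: short proofs of well-posedness and Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

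\begin{abstract}
Lindemulder and Sonner established well-posedness and space time Sobolev regularity for reaction diffusion equations from biofilm modelling, whose diffusion coefficient vanishes at zero density and blows up at maximal density. We give short proofs of both results. When the nonlinearity is replaced by a polygon, each layer of the solution solves a linear heat equation with measure data. The regularity then follows from a summation by parts and the inequalities of Young and Chebyshev. This argument needs neither Fourier analysis nor smooth approximate solutions, and it covers all dimensions and a larger range of exponents.
\end{abstract}

\maketitle

\section{Introduction and main results}

We give short proofs of the two main theorems of Lindemulder and Sonner \cite{LS23} on the Cauchy problem
\begin{equation}\label{eq:cauchy}
\begin{cases}
\p_t u=\Delta\phi(u)+f(u)&\text{in }(0,T)\times\R^d,\\
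u(0)=u_0&\text{on }\R^d.
\end{cases}
\end{equation}
Here $\phi\colon(-1,1)\to\R$ is monotone and unbounded at both endpoints, $f$ is a Lipschitz reaction term and $u_0$ is integrable. The guiding example comes from the biofilm model of \cite{EPL01}, in which $u$ is the fraction of space occupied by biomass and
\begin{equation}\label{eq:biofilm}
\phi(0)=0,\qquad \phi'(z)=\frac{|z|^b}{(1-|z|)^a},\qquad a\geq1,\ b>0.
\end{equation}
Diffusion thus switches off at $u=0$, as for the porous medium equation, and becomes infinitely fast as $|u|\to1$. The literature on such models is surveyed in \cite{LS23}.

For the porous medium equation, fractional Sobolev regularity was obtained by Ebmeyer \cite{Eb05} and by Tadmor and Tao \cite{TT07}. Gess \cite{Ge21} reached the optimal order in space, and Gess, Sauer and Tadmor \cite{GST20} the optimal orders in space and time. Nonlocal equations were treated by Gess and Sauer \cite{GS23}. The extension to \eqref{eq:cauchy} in \cite{LS23} constructs classical approximate solutions, proves their decay in weighted spaces, derives a kinetic formulation and finally modifies the Fourier analytic averaging lemmas of \cite{GS23}. Our aim is to replace these steps by one explicit formula.

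The first theorem contains \cite[Theorem~1.1]{LS23}, where the assertions beyond existence and uniqueness are stated for \eqref{eq:biofilm}. The terminology is recalled in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:well}
Suppose that $\phi\colon(-1,1)\to\R$ is maximal monotone, that $f\colon[-1,1]\to\R$ is Lipschitz and that $\phi(0)=f(0)=0$. For each $u_0\in L^1(\R^d;[-1,1])$, problem \eqref{eq:cauchy} has exactly one mild solution $u\in C([0,T];L^1(\R^d;[-1,1]))$, and $u\geq0$ if $u_0\geq0$.

If $d\geq3$, then $u$ solves the equation in the sense of distributions, and for every $t\in(0,T]$ we have $|u(t,x)|<1$ for almost every $x\in\R^d$.
\end{theorem}

The second theorem contains \cite[Theorem~1.2]{LS23}, which is the case $d\geq3$, $b\geq1$, $p\geq2$ and $\sigma_t\in[0,\kappa_t)\cup\{0\}$. In Section~\ref{sec:reg} we prove it for a general class of nonlinearities and for arbitrary integrable source terms.

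\begin{theorem}\label{thm:reg}
Let $d\geq1$, let $\phi$ be given by \eqref{eq:biofilm} and let $u$ be the mild solution from Theorem~\ref{thm:well}. Given $p\in(1,b+1]$, set
\[
\kappa_t:=\frac{b+1-p}{pb},\qquad \kappa_x:=\frac{2(p-1)}{pb}.
\]
Then $u\in W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))$ whenever $\sigma_t\in[0,\kappa_t]$ and $\sigma_x\in[0,\kappa_x)$.
\end{theorem}

The idea is the following. If $\phi$ is affine with slope $D_j$ between two levels $k_j<k_{j+1}$, then the layer of $u$ between these levels solves the heat equation with diffusivity $D_j$. By Kato's inequality its source is a difference $\mu_j-\mu_{j+1}$ of measures whose masses are bounded by the data. Adding the layers above a height $\lambda$ and summing by parts, we express $(u-\lambda)_+$ through differences of consecutive heat kernels. The slopes increase, so the resulting estimate does not depend on the number of layers or on the largest slope. In particular, the singularity of $\phi$ requires no separate treatment. The remaining part of $u$ is bounded by $\lambda$, and an integration over $\lambda$ concludes the proof.

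Several of these ingredients have close precedents. The layer equations are a discrete form of the kinetic formulation \cite{LPT94,CP03}, and the summation by parts corresponds to the integration by parts in the velocity variable in averaging lemmas. The splitting into small and large values is used in \cite{TT07,Ge21,GST20}, and the uniform bound on the dissipation at each level in \cite{GST20,GS23,LS23}. Closest to our formula is the heat kernel representation of kinetic solutions which Bruno, Gess and Weber \cite{BGW22} introduced to estimate a stochastic forcing, while treating the deterministic terms by Fourier methods. Tempelmayr and Weber \cite{TW25} apply that representation to the large velocities of a singular stochastic equation. Polygonal approximation goes back to Dafermos \cite{Da72} in the context of conservation laws. Our contribution is to reduce the problem to finitely many heat equations and to estimate their kernels in $L^r$ with $r$ slightly larger than $1$, which controls time and space differences in the same way.

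The paper is organized as follows. Section~\ref{sec:pre} lists the classical results that we quote. Theorem~\ref{thm:well} is proved in Section~\ref{sec:well}. Section~\ref{sec:approx} derives the representation formula, and Section~\ref{sec:reg} deduces Theorem~\ref{thm:reg} from it. The last two sections do not use the energy estimates of Section~\ref{sec:well}.

\section{Preliminaries}\label{sec:pre}

In this section we fix notation and state the facts from the $L^1$ theory on which the proofs rest.

\subsection{Notation and function spaces}

The symbol $\lesssim$ denotes an inequality up to a constant factor, and $z_+:=\max\{z,0\}$. We put $Q:=(-\infty,T)\times\R^d$ and extend all functions on $(0,T)\times\R^d$ by zero to $Q$. For $h>0$ and $y\in\R^d$ let
\begin{align*}
\delta_hv(t,x)&:=v(t,x)-v(t-h,x),\\
\delta_y^2v(t,x)&:=v(t,x+y)-2v(t,x)+v(t,x-y).
\end{align*}
The heat kernel is $G(t,x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ for $t>0$ and $G(t,x):=0$ for $t\leq0$. For $D>0$, the fundamental solution of $\p_t-D\Delta$ is
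\[
E_D(t,x):=G(Dt,x).
\]

Let $1<p<\infty$. For a Banach space $X$ and $\sigma\in(0,1)$, the Sobolev--Slobodetskii norm is given by
\begin{equation}\label{eq:timenorm}
\nrm{v}_{W^{\sigma,p}(0,T;X)}^p=\nrm{v}_{L^p(0,T;X)}^p+2\int_0^T\nrm{\delta_hv}_{L^p(h,T;X)}^p\frac{\dd h}{h^{1+\sigma p}}.
\end{equation}
For $\sigma\in(0,2)\setminus\{1\}$, the space $W^{\sigma,p}(\R^d)=B^\sigma_{p,p}(\R^d)$ is characterized by second differences \cite[Section~2.5.12]{Tr83}. With $B$ the unit ball and $\bar v(x):=|B|^{-1}\int_Bv(x+y)\dd y$, we use this in the form
\begin{equation}\label{eq:spacenorm}
\nrm{v}_{W^{\sigma,p}(\R^d)}^p\lesssim\nrm{\bar v}_{L^p(\R^d)}^p+\int_B\nrm{\delta_y^2v}_{L^p(\R^d)}^p\frac{\dd y}{|y|^{d+\sigma p}}.
\end{equation}
The usual statement has $v$ in place of $\bar v$ on the right. The replacement is allowed because $\bar v-v=(2|B|)^{-1}\int_B\delta_y^2v\dd y$.

We also need Kato's inequality \cite{Ka72}: if $w,\Delta w\in L^1_\loc(\R^d)$, then
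\begin{equation}\label{eq:kato}
\Delta(w_+)\geq\one_{\{w>0\}}\Delta w\qquad\text{in the sense of distributions.}
\end{equation}

\subsection{Mild solutions}

Let $I\ni0$ be an open interval. A function $\phi\colon I\to\R$ is \emph{maximal monotone} if its graph is, that is, if $\phi$ is continuous, nondecreasing and unbounded near each finite endpoint of $I$. We always assume $\phi(0)=0$. Let $A_\phi$ be the realization of $v\mapsto-\Delta\phi(v)$ in $L^1(\R^d)$ constructed in \cite{BBC75,BC81}. These papers establish the following properties.

\begin{proposition}\label{prop:operator}
The operator $A_\phi$ is $m$-accretive, and $\overline{\dom(A_\phi)}=L^1(\R^d;\overline I)$. The resolvents $(1+\tau A_\phi)^{-1}$, $\tau>0$, are order preserving contractions of $L^1(\R^d)$ that fix $0$. Every $v\in\dom(A_\phi)$ takes values in $I$ and satisfies $\phi(v)\in L^1_\loc(\R^d)$ and $A_\phi v=-\Delta\phi(v)$. If $d\geq3$, then $\phi(v)=\Gamma*A_\phi v$, where $\Gamma$ is the Newtonian kernel.
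\end{proposition}

For $u_0\in L^1(\R^d;\overline I)$ and $g\in L^1((0,T)\times\R^d)$ consider
\begin{equation}\label{eq:forced}
\p_tu=\Delta\phi(u)+g,\qquad u(0)=u_0,
\end{equation}
and put
\[
M:=\nrm{u_0}_{L^1(\R^d)}+\nrm{g}_{L^1((0,T)\times\R^d)}.
\]
Given $\tau=T/N$, let $t_n:=n\tau$ and let $g^n$ be the mean of $g$ over $(t_{n-1},t_n)$. The implicit Euler scheme reads
\begin{equation}\label{eq:euler}
u^0=u_0,\qquad u^n=(1+\tau A_\phi)^{-1}(u^{n-1}+\tau g^n),\quad 1\leq n\leq N.
\end{equation}
We write $u_\tau$ for the step function equal to $u^n$ on $(t_{n-1},t_n]$. The next result is the generation theorem for $m$-accretive operators \cite[Chapter~4]{Ba10}.

\begin{proposition}\label{prop:mild}
As $\tau\to0$, the functions $u_\tau$ converge in $L^1(\R^d)$, uniformly in time, to the unique \emph{mild solution} $u\in C([0,T];L^1(\R^d;\overline I))$ of \eqref{eq:forced}. It satisfies $\nrm{u(t)}_{L^1}\leq M$. If $\tilde u$ is the mild solution for the data $u_0$ and $\tilde g$, then
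\begin{equation}\label{eq:contraction}
\nrm{u(t)-\tilde u(t)}_{L^1}\leq\int_0^t\nrm{g(s)-\tilde g(s)}_{L^1}\dd s.
\end{equation}
\end{proposition}

A mild solution of \eqref{eq:cauchy} is a function $u$ that is the mild solution of \eqref{eq:forced} for $g=f(u)$. Finally, we recall the continuous dependence on $\phi$, due to B\'enilan and Crandall.

\begin{proposition}\label{prop:stability}
Suppose that $\phi$ is strictly increasing and $|\phi(z)|\lesssim|z|$ near $0$. Let $\phi_n\colon\R\to\R$ be maximal monotone with $\phi_n(0)=0$, $\phi_n\to\phi$ pointwise on $I$ and $|\phi_n|\to\infty$ pointwise on $\R\setminus I$. Then the mild solutions of \eqref{eq:forced} with $\phi_n$ in place of $\phi$ converge to $u$ in $C([0,T];L^1(\R^d))$.
\end{proposition}

This is the resolvent convergence of \cite[Theorem~3]{BC81} combined with the nonlinear Trotter--Kato theorem \cite[Theorem~4.14]{Ba10}. For $d\geq3$ the former requires that $\rho^{d-1}|\phi^{-1}(\pm\rho^{2-d})|$ is not integrable at $\rho=\infty$, which holds here since $|\phi^{-1}(s)|\gtrsim|s|$ near $0$.

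\section{Well-posedness}\label{sec:well}

In this section we prove Theorem~\ref{thm:well}. Existence and uniqueness follow from the usual fixed point argument, as in \cite{LS23}. For the other assertions we apply three classical energy estimates (cf.\ \cite{Br71,Va07}) directly to a time discretization. This avoids identifying a subdifferential in $\dot H^{-1}(\R^d)$ and comparing two notions of solution.

\begin{proof}[Proof of Theorem~\ref{thm:well}]
Let $L>0$ be a Lipschitz constant of $f$, so that $|f(z)|\leq L|z|$.

\emph{Step 1: Existence, uniqueness and sign.}
Map $v\in C([0,T];L^1(\R^d;[-1,1]))$ to the mild solution of \eqref{eq:forced} with $g=f(v)$. By \eqref{eq:contraction} this map is a strict contraction for the norm $\sup_te^{-2Lt}\nrm{v(t)}_{L^1}$. Its unique fixed point is the mild solution $u$ of \eqref{eq:cauchy}.

For $\tau=T/N\leq1/L$ define
\begin{equation}\label{eq:scheme}
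u^0=u_0,\qquad u^n=(1+\tau A_\phi)^{-1}\big(u^{n-1}+\tau f(u^{n-1})\big).
\end{equation}
Let $\tilde u^n$ be the iterates of \eqref{eq:euler} for $g=f(u)$. Since $\max_n\nrm{f(\tilde u^{n-1})-g^n}_{L^1}\to0$ as $\tau\to0$, we have, uniformly in $n$,
\[
\nrm{u^n-\tilde u^n}_{L^1}\leq(1+\tau L)\nrm{u^{n-1}-\tilde u^{n-1}}_{L^1}+o(\tau).
\]
Hence the step functions $u_\tau$ built from \eqref{eq:scheme} also converge to $u$ in $L^1(\R^d)$, uniformly in time. The resolvent preserves order and $z+\tau f(z)\geq0$ for $z\geq0$. Therefore $u_0\geq0$ implies $u^n\geq0$ for all $n$, and so $u\geq0$.

\emph{Step 2: Energy estimates.}
Let $d\geq3$ and $2^*:=2d/(d-2)$. Constants $C$ do not depend on $n$ or $\tau$, and integrals without limits are taken over $\R^d$. Write $\p_\tau a^n:=(a^n-a^{n-1})/\tau$, $f^n:=f(u^{n-1})$ and $w^n:=\phi(u^n)$ for $n\geq1$. The functions $u^n$ and $f^n$ are uniformly bounded in $L^1\cap L^\infty$, and by Proposition~\ref{prop:operator}
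\[
w^n=\Gamma*(f^n-\p_\tau u^n).
\]
For $v_1,v_2\in L^1\cap L^\infty$ the potentials $\Gamma*v_i$ lie in $L^\infty\cap L^{2^*}$, and
\[
\int v_1\,(\Gamma*v_2)=\int\nabla(\Gamma*v_1)\cdot\nabla(\Gamma*v_2).
\]
So we may test the equation $\p_\tau u^n-\Delta w^n=f^n$ with any such potential. Moreover, the inequalities of H\"older and Sobolev give
\begin{equation}\label{eq:sobolev}
\int|u^nw^n|+\int|f^nw^n|\leq C\nrm{w^n}_{L^{2^*}}\leq C\nrm{\nabla w^n}_{L^2}.
\end{equation}

Testing with $\Gamma*u^n$ yields $\frac12\p_\tau\int u^n(\Gamma*u^n)+\int u^nw^n\leq C$. The convex function $\Phi(z):=\int_0^z\phi(s)\dd s$ satisfies $0\leq\Phi(z)\leq z\phi(z)$, so
\begin{equation}\label{eq:energy1}
\tau\sum_{n=1}^N\int\Phi(u^n)\leq C.
\end{equation}
Testing with $w^n$ and using convexity and \eqref{eq:sobolev}, we obtain
\begin{equation}\label{eq:energy2}
\p_\tau\int\Phi(u^n)+\tfrac12\nrm{\nabla w^n}_{L^2}^2\leq C,\qquad n\geq2.
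\end{equation}
Finally, let $F(z):=\int_0^zf\dd\phi$, a Stieltjes integral. Then $|F(z)|\leq Lz\phi(z)$ and
\[
f^n(w^n-w^{n-1})\leq F(u^n)-F(u^{n-1})+L(u^n-u^{n-1})(w^n-w^{n-1}).
\]
When we test with $w^n-w^{n-1}$, the last term is absorbed by $\p_\tau u^n\,(w^n-w^{n-1})$, because $L\leq1/\tau$. It follows that
\begin{equation}\label{eq:energy3}
\tfrac12\nrm{\nabla w^n}_{L^2}^2-\int F(u^n)\quad\text{is nonincreasing in }n\geq1.
\end{equation}

\emph{Step 3: Passage to the limit.}
Fix $\varepsilon\in(0,T)$ and let $\tau\leq\varepsilon/4$. By \eqref{eq:energy1} there is an index $1\leq i\leq\varepsilon/(2\tau)$ with $\int\Phi(u^i)\leq C_\varepsilon$. Summing \eqref{eq:energy2} over $i<n\leq\varepsilon/\tau$, we find an index $j$ in this range with $\nrm{\nabla w^j}_{L^2}\leq C_\varepsilon$. Since $|\int F(u^n)|\leq C\nrm{\nabla w^n}_{L^2}$ by \eqref{eq:sobolev}, it follows from \eqref{eq:energy3} that $\nrm{\nabla w^n}_{L^2}\leq C_\varepsilon$ for all $n\geq j$. Consequently,
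\[
\nrm{\phi(u_\tau(t))}_{L^{2^*}}\leq C_\varepsilon,\qquad t\in[\varepsilon,T].
\]
Put $\phi(\pm1):=\pm\infty$. For each such $t$, Fatou's lemma gives $\phi(u(t))\in L^{2^*}(\R^d)$, and hence $|u(t)|<1$ almost everywhere. By Vitali's theorem the same bound gives $\phi(u_\tau)\to\phi(u)$ in $L^1_\loc((0,T)\times\R^d)$. We can thus let $\tau\to0$ in $\p_\tau u^n=\Delta w^n+f^n$ in the sense of distributions.
\end{proof}

\begin{remark}
If $\Phi$ is bounded, which happens for \eqref{eq:biofilm} with $1\leq a<2$, then a bound on $\int\Phi(u^n)$ does not prevent the limit from taking the values $\pm1$. This is why we need \eqref{eq:energy3} to obtain $|u(t)|<1$ at every positive time.
\end{remark}

\section{Approximations}\label{sec:approx}

From now on $d\geq1$ is arbitrary, $I\ni0$ is any open interval, and $\phi\colon I\to\R$ is a maximal monotone function with $\phi(0)=0$ such that, for some $m>1$ and $c>0$,
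\begin{equation}\label{eq:H}
\begin{gathered}
\phi\text{ is convex on }I\cap[0,\infty)\text{ and concave on }I\cap(-\infty,0],\\
|\phi(z)|\geq c|z|^m\quad\text{for all }z\in I.
\end{gathered}
\end{equation}
In particular, $\phi$ is strictly increasing and $|\phi(z)|\lesssim|z|$ near $0$. The goal of this section is the following representation, which takes the place of the kinetic formulation.

\begin{proposition}\label{prop:formula}
Assume \eqref{eq:H} and let $0<\lambda\in I$. Then the mild solution $u$ of \eqref{eq:forced} is a limit in $C([0,T];L^1(\R^d))$ of functions $v$ that satisfy
\begin{equation}\label{eq:formula}
(v-\lambda)_+=E_{D_0}*\mu_0+\sum_{j=1}^J(E_{D_j}-E_{D_{j-1}})*\mu_j\qquad\text{in }Q.
\end{equation}
Here $J$, $D_j$ and $\mu_j$ depend on $v$, we have $c\lambda^{m-1}\leq D_0\leq\dots\leq D_J$, and each $\mu_j$ is a measure on $[0,T)\times\R^d$ of total variation at most $2M$.
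\end{proposition}

\subsection{The measure at one level}

We first construct the measures. Recall that functions are extended by zero to negative times, so the initial datum is part of the distribution in the next lemma.

\begin{lemma}\label{lem:measure}
Let $\psi\colon\R\to\R$ be Lipschitz and strictly increasing with $\psi(0)=0$, and let $v$ be the mild solution of \eqref{eq:forced} with $\psi$ in place of $\phi$. For every $k>0$, the distribution
\[
\mu:=\p_t(v-k)_+-\Delta(\psi(v)-\psi(k))_+
\]
on $Q$ is a measure, supported in $\{t\geq0\}$, of total variation at most $2M$.
\end{lemma}

\begin{proof}
Write $U:=(v-k)_+$ and $W:=(\psi(v)-\psi(k))_+$. Both belong to $L^1(Q)$. Define $U^n$ and $W^n$ in the same way from the Euler iterates $v^n$. Since $v^n>k$ exactly where $\psi(v^n)>\psi(k)$, convexity and \eqref{eq:kato} give
\[
U^n-U^{n-1}\leq\one_{\{v^n>k\}}(v^n-v^{n-1})=\tau\one_{\{v^n>k\}}\big(\Delta\psi(v^n)+g^n\big)\leq\tau\Delta W^n+\tau|g^n|.
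\]
Let $0\leq\zeta\in C_c^\infty(Q)$. We test with $\zeta(t_{n-1},\cdot)$, sum by parts in $n$ and let $\tau\to0$. As $\psi$ is Lipschitz, the step functions built from $U^n$ and $W^n$ converge to $U$ and $W$ in $L^1(Q)$. We obtain
\[
\langle\mu,\zeta\rangle\leq\int_{\R^d}|u_0|\,\zeta(0,\cdot)+\int_Q|g|\,\zeta=:\langle\nu,\zeta\rangle,
\]
where $\nu$ is a nonnegative measure of mass $M$. Thus $\nu-\mu$ is a nonnegative distribution, and hence a Radon measure.

To bound its mass, take $\zeta(t,x)=\eta(t)\xi(x/R)$ with smooth, compactly supported cutoffs $0\leq\eta,\xi\leq1$, where $\xi=1$ near $0$, $\eta=1$ on $[0,T-\varepsilon]$ and $\eta'\leq0$ on $[0,T)$. Then
\[
-\langle\mu,\zeta\rangle=\int_QU\,\p_t\zeta+\int_QW\Delta\zeta\leq R^{-2}\nrm{\Delta\xi}_{L^\infty}\nrm{W}_{L^1(Q)}.
\]
Letting $R\to\infty$ and then $\varepsilon\to0$ shows that $\nu-\mu$ has mass at most $M$. The claim follows from $\mu=\nu-(\nu-\mu)$.
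\end{proof}

\subsection{Proof of Proposition~\ref{prop:formula}}

\begin{proof}
Choose an increasing sequence of finite sets $Z_n\subset I$ whose union is dense in $I$, each containing $0$, $\lambda$ and a negative number. Let $\phi_n\colon\R\to\R$ be the polygon that interpolates $\phi$ at the points of $Z_n$, with its two outermost segments prolonged to infinity. It is Lipschitz and strictly increasing. Moreover, $\phi_n\to\phi$ on $I$, and $|\phi_n|\to\infty$ outside $I$ by monotonicity. By Proposition~\ref{prop:stability} the corresponding mild solutions converge to $u$. Fix $n$, write $\psi:=\phi_n$ and let $v$ be the mild solution for $\psi$.

Let $\lambda=k_0<\dots<k_J$ be the points of $Z_n\cap[\lambda,\infty)$, put $k_{J+1}:=\infty$, and let $D_j$ be the slope of $\psi$ on $(k_j,k_{j+1})$. By \eqref{eq:H},
\[
c\lambda^{m-1}\leq\phi(\lambda)/\lambda\leq D_0\leq\dots\leq D_J.
\]
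Let $\mu_j$ be the measure from Lemma~\ref{lem:measure} at the level $k_j$. All terms belonging to the level $k_{J+1}$, including $\mu_{J+1}$, are understood to be zero. The layers $v_j:=(v-k_j)_+-(v-k_{j+1})_+$ satisfy
\[
(\psi(v)-\psi(k_j))_+-(\psi(v)-\psi(k_{j+1}))_+=D_jv_j,
\]
and therefore
\[
(\p_t-D_j\Delta)v_j=\mu_j-\mu_{j+1}\qquad\text{in }Q.
\]
It follows that $v_j=E_{D_j}*(\mu_j-\mu_{j+1})$. Indeed, the difference of the two sides is an integrable solution of the homogeneous equation that vanishes for $t<0$. Its mollifications are bounded solutions and hence zero. Since $(v-\lambda)_+=\sum_{j=0}^Jv_j$, summation by parts gives \eqref{eq:formula}.
\end{proof}

\section{Regularity}\label{sec:reg}

In this section we prove the following general form of Theorem~\ref{thm:reg}.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:H}, let $u_0\in L^1(\R^d;\overline I)$ and $g\in L^1((0,T)\times\R^d)$, and let $u$ be the mild solution of \eqref{eq:forced}. Given $p\in(1,m]$, set
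\[
\kappa_t:=\frac{m-p}{p(m-1)},\qquad\kappa_x:=\frac{2(p-1)}{p(m-1)}.
\]
If $\sigma_t\in[0,\kappa_t]$ and $\sigma_x\in[0,\kappa_x)$, then
\[
\nrm{u}_{W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))}\lesssim1+\nrm{u_0}_{L^1(\R^d)}+\nrm{g}_{L^1((0,T)\times\R^d)},
\]
with a constant that depends only on $d,m,c,p,\sigma_t,\sigma_x$ and $T$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:general} contains \cite[Theorem~5.4]{LS23}, whose hypotheses on $\phi'$ and $\phi''$ imply \eqref{eq:H}. That theorem also assumes $(-\Delta)^s\phi(u)\in L^q$ for some $s\in[0,1]$ and $q\in[1,p]$. This assumption is the source of the restrictions $d\geq3$, $b\geq1$ and $p\geq2$ in \cite[Theorem~1.2]{LS23}, and we do not need it. For $\phi(z)=|z|^{m-1}z$ we recover, for mild solutions, the regularity in part (i) of \cite[Theorem~1.1]{GST20}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The derivative in \eqref{eq:biofilm} increases with $|z|$ and is at least $|z|^b$. Hence \eqref{eq:H} holds with $m=b+1$ and $c=1/m$. As $|f(u)|\leq L|u|$ is integrable, Theorem~\ref{thm:general} applies with $g=f(u)$.
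\end{proof}

\subsection{Estimates above a level}

Fix $\gamma\in(0,1)$ and put
\[
r:=1+2\gamma/d.
\]
We first estimate differences of the heat kernel and then insert the result in \eqref{eq:formula}.

\begin{lemma}\label{lem:kernel}
Let $D>0$ and let $H$ be either $E_D$ or $D\p_DE_D$. Then
\[
\nrm{\delta_hH}_{L^r(\R^{1+d})}^r\lesssim h^{1-\gamma}D^{-\gamma},\qquad
\nrm{\delta_y^2H}_{L^r(\R^{1+d})}^r\lesssim|y|^{2(1-\gamma)}D^{-1}.
\]
\end{lemma}

\begin{proof}
We have $H(t,x)=K(Dt,x)$ with $K=G$ or $K=t\p_tG$. In both cases $K(t,x)=t^{-d/2}K(1,x/\sqrt t)$ for $t>0$, and $K(1,\cdot)$ is a Schwartz function. Since $d(r-1)/2=\gamma$, scaling gives
\[
\nrm{K(t)}_{L^r(\R^d)}^r\lesssim t^{-\gamma},\qquad
\nrm{\p_tK(t)}_{L^r(\R^d)}^r+\nrm{\nabla^2K(t)}_{L^r(\R^d)}^r\lesssim t^{-\gamma-r}.
\]
We use the first bound for small $t$, and the second with Taylor's formula for large $t$. This yields
\begin{align*}
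\nrm{\delta_hK}_{L^r(\R^{1+d})}^r&\lesssim\int_0^{2h}t^{-\gamma}\dd t+h^r\int_{2h}^\infty t^{-\gamma-r}\dd t\lesssim h^{1-\gamma},\\
\nrm{\delta_y^2K}_{L^r(\R^{1+d})}^r&\lesssim\int_0^{|y|^2}t^{-\gamma}\dd t+|y|^{2r}\int_{|y|^2}^\infty t^{-\gamma-r}\dd t\lesssim|y|^{2(1-\gamma)}.
\end{align*}
The substitution $t\mapsto Dt$ replaces $h$ by $Dh$ and contributes a factor $D^{-1}$.
\end{proof}

For $\lambda>0$ let $u^\lambda:=(u-\lambda)_+-(-u-\lambda)_+$, so that $|u-u^\lambda|\leq\lambda$.

\begin{lemma}\label{lem:level}
In the setting of Theorem~\ref{thm:general} we have, for all $\lambda,h>0$ and $y\in\R^d$,
\[
\nrm{\delta_hu^\lambda}_{L^r(Q)}^r\lesssim M^rh^{1-\gamma}\lambda^{-(m-1)\gamma},\qquad
\nrm{\delta_y^2u^\lambda}_{L^r(Q)}^r\lesssim M^r|y|^{2(1-\gamma)}\lambda^{-(m-1)}.
\]
\end{lemma}

\begin{proof}
The function $-u$ is the mild solution for the nonlinearity $z\mapsto-\phi(-z)$, which also satisfies \eqref{eq:H}. So it suffices to estimate $(u-\lambda)_+$. We may assume $\lambda\in I$, since this function vanishes otherwise.

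Let $\Lambda$ be $\delta_h$ or $\delta_y^2$. By Lemma~\ref{lem:kernel},
\[
\nrm{\Lambda E_D}_{L^r}+D\nrm{\Lambda\p_DE_D}_{L^r}\lesssim\omega D^{-\beta},
\]
where $(\omega^r,\beta r)$ equals $(h^{1-\gamma},\gamma)$ or $(|y|^{2(1-\gamma)},1)$, respectively. Let $v$ be as in Proposition~\ref{prop:formula}. In \eqref{eq:formula} we write $E_{D_j}-E_{D_{j-1}}=\int_{D_{j-1}}^{D_j}\p_DE_D\dd D$. The intervals of integration do not overlap, so the inequalities of Young and Minkowski give
\[
\nrm{\Lambda(v-\lambda)_+}_{L^r(Q)}\leq2M\Big(\nrm{\Lambda E_{D_0}}_{L^r}+\int_{D_0}^\infty\nrm{\Lambda\p_DE_D}_{L^r}\dd D\Big)\lesssim M\omega D_0^{-\beta}.
\]
Since $D_0\geq c\lambda^{m-1}$, the claim follows from Fatou's lemma as $v\to u$.
\end{proof}

\subsection{Space time Sobolev regularity}

It remains to integrate over the level $\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Note that $\kappa_t<1$ and $\kappa_x<2$. After increasing $\sigma_x$ slightly, we may assume $\sigma_x\notin\{0,1\}$. Put $\theta:=(p-r)/(m-1)$. As $\gamma\downarrow0$, this number increases to $(p-1)/(m-1)=p\kappa_x/2=1-p\kappa_t$. We can therefore fix $\gamma$ so small that
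\begin{equation}\label{eq:exponents}
2(\theta-\gamma)>p\sigma_x,\qquad1-\theta>p\sigma_t.
\end{equation}
In particular, $\gamma<\theta<1$ and $r<p$.

Let $\Lambda$ be one of the operators $v\mapsto\delta_h\delta_y^2v$ and $v\mapsto\delta_h\bar v$. Both have norm at most $8$ on $L^\infty(Q)$, so $|\Lambda u|\leq8\lambda+|\Lambda u^\lambda|$. By Chebyshev's inequality,
\[
|\{|\Lambda u|>9\lambda\}|\leq\lambda^{-r}\nrm{\Lambda u^\lambda}_{L^r(Q)}^r.
\]
Since $p-r=(m-1)\theta$, the layer cake formula gives
\begin{equation}\label{eq:cake}
\nrm{\Lambda u}_{L^p(Q)}^p\lesssim\int_0^{\nrm{\Lambda u}_{L^\infty(Q)}}\lambda^{(m-1)\theta}\,\nrm{\Lambda u^\lambda}_{L^r(Q)}^r\frac{\dd\lambda}{\lambda},
\end{equation}
where the upper limit may be infinite.

The operators $\delta_h$ and $\delta_y^2$ commute and are uniformly bounded on $L^r(Q)$. Hence both estimates of Lemma~\ref{lem:level} apply to $\delta_h\delta_y^2u^\lambda$. We substitute $s=\lambda^{m-1}$ in \eqref{eq:cake} and split the integral at $s=|y|^2/h$ to obtain
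\begin{align*}
\nrm{\delta_h\delta_y^2u}_{L^p(Q)}^p
&\lesssim M^r\int_0^\infty\min\big\{h^{1-\gamma}s^{\theta-\gamma},\,|y|^{2(1-\gamma)}s^{\theta-1}\big\}\frac{\dd s}{s}\\
&\lesssim M^rh^{1-\theta}|y|^{2(\theta-\gamma)}.
\end{align*}
For the local average we have $|\delta_h\bar u|\leq2M/|B|$, because $\nrm{u(t)}_{L^1}\leq M$. Averaging is a contraction on $L^r(Q)$, so \eqref{eq:cake} and the first estimate of Lemma~\ref{lem:level} give
\[
\nrm{\delta_h\bar u}_{L^p(Q)}^p\lesssim M^rh^{1-\gamma}\int_0^{2M/|B|}\lambda^{(m-1)(\theta-\gamma)}\frac{\dd\lambda}{\lambda}\lesssim M^{p-(m-1)\gamma}h^{1-\gamma}.
\]

We now apply \eqref{eq:spacenorm} to $\delta_hu(t)$ and integrate in $t$. The integral over $y$ converges by the first inequality in \eqref{eq:exponents}, and we arrive at
\[
\nrm{\delta_hu}_{L^p(0,T;W^{\sigma_x,p}(\R^d))}^p\lesssim(1+M)^ph^{1-\theta},\qquad0<h\leq T.
\]
Since $\delta_Tu=u$ on $(0,T)$, the choice $h=T$ proves the theorem for $\sigma_t=0$. If $\sigma_t>0$, we insert the estimate in \eqref{eq:timenorm}. The integral over $h$ converges by the second inequality in \eqref{eq:exponents}, which completes the proof.
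\end{proof}

\begin{thebibliography}{BGW22}

\bibitem[Ba10]{Ba10}
V.~Barbu, \emph{Nonlinear differential equations of monotone types in Banach spaces}, Springer, New York, 2010.

\bibitem[BBC75]{BBC75}
Ph.~B\'enilan, H.~Brezis and M.~G. Crandall, \emph{A semilinear equation in $L^1(\R^N)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975), 523--555.

\bibitem[BC81]{BC81}
Ph.~B\'enilan and M.~G. Crandall, \emph{The continuous dependence on $\varphi$ of solutions of $u_t-\Delta\varphi(u)=0$}, Indiana Univ. Math. J. \textbf{30} (1981), 161--177.

\bibitem[Br71]{Br71}
H.~Brezis, \emph{Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations}, Contributions to nonlinear functional analysis, Academic Press, New York, 1971, 101--156.

\bibitem[BGW22]{BGW22}
S.~Bruno, B.~Gess and H.~Weber, \emph{Optimal regularity in time and space for stochastic porous medium equations}, Ann. Probab. \textbf{50} (2022), 2288--2343.

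\bibitem[CP03]{CP03}
G.-Q. Chen and B.~Perthame, \emph{Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 645--668.

\bibitem[Da72]{Da72}
C.~M. Dafermos, \emph{Polygonal approximations of solutions of the initial value problem for a conservation law}, J. Math. Anal. Appl. \textbf{38} (1972), 33--41.

\bibitem[EPL01]{EPL01}
H.~J. Eberl, D.~F. Parker and M.~C.~M. van Loosdrecht, \emph{A new deterministic spatio-temporal continuum model for biofilm development}, J. Theor. Med. \textbf{3} (2001), 161--175.

\bibitem[Eb05]{Eb05}
C.~Ebmeyer, \emph{Regularity in Sobolev spaces for the fast diffusion and the porous medium equation}, J. Math. Anal. Appl. \textbf{307} (2005), 134--152.

\bibitem[Ge21]{Ge21}
B.~Gess, \emph{Optimal regularity for the porous medium equation}, J. Eur. Math. Soc. \textbf{23} (2021), 425--465.

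\bibitem[GS23]{GS23}
B.~Gess and J.~Sauer, \emph{Optimal regularity in time and space for nonlocal porous medium type equations}, arXiv:2311.06225.

\bibitem[GST20]{GST20}
B.~Gess, J.~Sauer and E.~Tadmor, \emph{Optimal regularity in time and space for the porous medium equation}, Anal. PDE \textbf{13} (2020), 2441--2480.

\bibitem[Ka72]{Ka72}
T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem[LS23]{LS23}
N.~Lindemulder and S.~Sonner, \emph{Cauchy problem for singular-degenerate porous medium type equations: well-posedness and Sobolev regularity}, arXiv:2312.01863.

\bibitem[LPT94]{LPT94}
P.-L. Lions, B.~Perthame and E.~Tadmor, \emph{A kinetic formulation of multidimensional scalar conservation laws and related equations}, J. Amer. Math. Soc. \textbf{7} (1994), 169--191.

\bibitem[TT07]{TT07}
E.~Tadmor and T.~Tao, \emph{Velocity averaging, kinetic formulations, and regularizing effects in quasi-linear PDEs}, Comm. Pure Appl. Math. \textbf{60} (2007), 1488--1521.

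\bibitem[TW25]{TW25}
M.~Tempelmayr and H.~Weber, \emph{A priori bounds for stochastic porous media equations via regularity structures}, arXiv:2507.03575.

\bibitem[Tr83]{Tr83}
H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, Basel, 1983.

\bibitem[Va07]{Va07}
J.~L. V\'azquez, \emph{The porous medium equation. Mathematical theory}, Oxford University Press, Oxford, 2007.

\end{thebibliography}

\end{document}
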